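\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\En}{\mathcal E}
\newcommand{\Min}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}

\title[The Optimal Distance for Faber-Krahn Type Inequalities]{The Optimal Distance in Quantitative\\ Faber-Krahn Type Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

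\begin{document}

\begin{abstract}
For an arbitrary bounded open set $\W$ and a regular domain $V$, let $D(\W,V)$ be the sum of $|\W\triangle V|$ and the norm in $H^1(\W)/H^1_0(\W)$ of the truncated signed distance function of $V$. We prove that in Euclidean space, the sphere and hyperbolic space, a small Faber-Krahn deficit is comparable, from above and from below, to the squared $D$-distance from the family of balls. This comes from a theorem on Riemannian manifolds: stability among smooth normal graphs for the symmetric difference implies stability among all open sets for $D$. It strengthens a theorem of Allen, Kriventsov and Neumayer, and needs neither a torsion term in the energy nor uniqueness of minimizers. As applications, we determine all $p,q$ for which the Euclidean deficit controls the squared $L^p\to L^q$ distance between resolvents, and we prove a quantitative Faber-Krahn inequality on every closed analytic manifold of dimension at most four.
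\end{abstract}

\maketitle

\section{Introduction}

Given a bounded open set $\W\subset\R^n$, $n\ge2$, write
\[
\lambda_1(\W)=\min_{u\in H^1_0(\W),\ \|u\|_2=1}\int|\n u|^2,\qquad
\tor(\W)=\min_{w\in H^1_0(\W)}\int\frac12|\n w|^2-w,
\]
and let $u_\W,w_\W\ge0$ be minimizers, extended by zero. Among sets of given volume, balls minimize both quantities. These are the Faber-Krahn and Saint-Venant inequalities. We ask exactly how much the deficit $\lambda_1(\W)-\lambda_1(B)$ says about $\W$.

Brasco, De Philippis and Velichkov \cite{BDV} showed that the deficit controls $|\W\triangle B|^2$ for a suitable ball $B$. Guerra, Machado and Ramos \cite{GMR} recently obtained this with a computable constant. Allen, Kriventsov and Neumayer \cite{AKN1,AKN2} proved that the deficit also controls $\|u_\W-u_B\|_2^2$, in all simply connected space forms. Their main step is the theorem of \cite{AKN1}, which concerns $\lambda_1+\mathfrak T\tor$ with small $\mathfrak T>0$ on a manifold. It says that \emph{linear stability}, meaning the estimate for smooth normal graphs over a minimizer, implies \emph{nonlinear stability}, meaning the estimate for all open sets. In \cite{AKN3} they bounded the difference of the resolvents in $\R^n$ from $L^\infty$ to $L^2$, and asked whether $L^\infty$ can be replaced by $L^p$. The deficit is also known to control certain capacities \cite{FTV} and the higher eigenvalues \cite{BLNP}.

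For a smooth normal graph $\xi$ over the sphere, suitably centered, the deficit is comparable to $\|\xi\|_{H^{1/2}}^2$. The authors of \cite{AKN1} point out the lack of a counterpart of this norm for general sets. We use the following one. For any bounded open $\W$ put
\[
\|\phi\|_{H^{1/2}(\p\W)}=\min\big\{\|v-\phi\|_{H^1(\W)}:v\in H^1_0(\W)\big\}.
\]
A \emph{regular domain} is a bounded connected open set $V$ of class $C^4$ with $\p V\neq\emptyset$. It is \emph{smooth} if it is of class $C^\infty$. Let $\rho_V$ be the signed distance to $\p V$, positive in $V$ and truncated at $\pm1$, and define
\begin{equation}\label{e:D}
D(\W,V)=\|\rho_V\|_{H^{1/2}(\p\W)}+|\W\triangle V|.
\end{equation}
If $\p\W$ is a $C^1$-small normal graph $\xi$ over $\p V$, the trace theorem gives $D(\W,V)\approx\|\xi\|_{H^{1/2}(\p V)}$.

Now let $(M,g)$ be a complete connected manifold of bounded geometry and dimension $n\ge2$. Fix $\kappa_1,\kappa_2\ge0$, not both zero, and let
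\[
\En=\kappa_1\lambda_1+2\kappa_2\tor .
\]
Fix an open set $Q\subseteq M$, possibly $M$ itself, and $0<\omega<|Q|$. Let $\cH$ be the class of bounded open subsets of $Q$ of volume $\omega$, and let $\delta(\W)=\En(\W)-\inf_\cH\En$. Let $\Min$ consist of the minimizers which are regular domains compactly contained in $Q$. We assume qualitative stability:
\begin{enumerate}
\item[(H)] Every minimizing sequence in $\cH$ has a subsequence which, after applying isometries of $M$ preserving $Q$, converges in measure to a smooth $U\in\Min$.
\end{enumerate}

\begin{theorem}\label{t:main}
Assume \textup{(H)}. The following hold with constants $c,C>0$ independent of $\W$ and $W$.
\begin{enumerate}
\item Let $\alpha\ge2$. Suppose that for each smooth $U\in\Min$ there is $c_U>0$ such that
\begin{equation}\label{e:linear}
\delta(V)\ge c_U\inf_{W\in\Min}|V\triangle W|^\alpha
\end{equation}
for all $V\in\cH$ which are normal graphs over $\p U$ with sufficiently small $C^4$ norm. Then for every $\W\in\cH$ there is $W\in\Min$ with
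\begin{equation}\label{e:nonlinear}
\delta(\W)\ge c\,D(\W,W)^\alpha .
\end{equation}
\item If $(M,g)$ is real analytic, \eqref{e:nonlinear} holds for some $\alpha\ge2$ without assuming \eqref{e:linear}.
\item For all $\W\in\cH$ and $W\in\Min$, we have $\min\{\delta(\W),1\}\le C\,D(\W,W)^2$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 2.14]{AKN1} the torsion coefficient is positive and small, $\alpha=2$, and the minimizer is smooth and unique up to isometries. Condition (H) holds there. Linear stability is assumed for the symmetric difference and the $L^2$ distance of eigenfunctions together, and the conclusion concerns these same quantities. Both are dominated by $D$ (Theorem \ref{t:control}). When $\alpha=2$, part (3) shows that no distance essentially stronger than $D$ near $\Min$ can appear in \eqref{e:nonlinear}.

\begin{corollary}\label{c:main}
Let $\En=\lambda_1$ and $Q=M$.
\begin{enumerate}
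\item If $M$ is $\R^n$, the round sphere or hyperbolic space, then for all $\W\in\cH$
\[
c\inf_BD(\W,B)^2\le\min\{\delta(\W),1\}\le C\inf_BD(\W,B)^2,
\]
where $B$ ranges over balls of volume $\omega$. In $\R^n$ the same holds for $\En=\tor$.
\item If $M$ is closed and real analytic and $n\le4$, then \eqref{e:nonlinear} holds for some $\alpha\geq2$.
\end{enumerate}
\end{corollary}

We next convert $D$ into familiar norms. Let $R_\W f\in H^1_0(\W)$ solve $-\Delta R_\W f=f$ in $\W$. Let $2^*=\frac{2n}{n-2}$ if $n\ge3$; if $n=2$, let $2^*$ be any fixed number in $(2,\infty)$. Call $(p,q)\in[1,\infty]^2$ \emph{admissible} if
\begin{equation}\label{e:adm}
\frac1p\le\frac12+\frac1n,\qquad \frac1q\ge\frac12-\frac1n,\qquad \frac1p-\frac1q\le\frac2n-\frac12,
\end{equation}
with at most one equality when $n\ge3$, and with none when $n=2$.

\begin{theorem}\label{t:norms}
Let $M$ be a simply connected space form, $Q=M$ and $\En=\lambda_1$. For each $\W\in\cH$ there is a ball $B$ of volume $\omega$ such that
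\begin{align}
\|u_\W-u_B\|_{2^*}^2+\|\n u_\W-\n u_B\|_1^2&\le C\,\delta(\W),\label{e:efn}\\
\|R_\W-R_B\|_{L^p\to L^q}^2&\le C_{p,q}\,\delta(\W)\quad\text{for all admissible }(p,q).\label{e:res}
\end{align}
Estimate \eqref{e:efn} also holds with $w$ in place of $u$. In $\R^n$, the estimate for $w$ and \eqref{e:res} hold for $\En=\tor$ as well, and \eqref{e:res} fails for every other pair $(p,q)$, however the ball is chosen.
\end{theorem}

For $q=2$ the range is $p\ge n/2$ if $n\ge3$, and $p>1$ if $n=2$. This answers the question of \cite{AKN3}, where a positive answer was expected for $p>n$ and failure was shown for $p<n/2$. The estimate for $w$ gives the $L^q$ stability of torsion functions asked for in \cite[Section 1]{AKN1}, and includes the endpoint $q=2^*$.

The proof of Theorem \ref{t:main} uses neither a selection principle nor free boundary regularity. We replace $\W$ by a regular domain $V$ which has the same integrals as $\W$ against finitely many test functions, and is critical under these constraints. We extend $u_V$ and $w_V$ across $\p V$ as negative functions and expand $\En(\W)-\En(V)$ around the extensions. The errors live on $\W\triangle V$. They can be estimated because $u_\W-u_V$ has the sign of $1_\W-1_V$ there (Proposition \ref{p:key}).

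Several ingredients have precedents. The finite-dimensional reduction and the use of the \L ojasiewicz inequality are modeled on the work of Chodosh, Engelstein and Spolaor \cite{CES} on the isoperimetric problem, where the Fusco-Julin excess \cite{FJ} plays a role like that of $D$. Passing to the limit after normalizing by an excess is a classical way to prove strong local minimality; see \cite{GM}. In $\R^n$, Zhou and Zou \cite[Section 2]{ZZ} combined \cite{BDV} with an identity like \eqref{e:identity} below to bound $\int_F|\n w_F+(x-x_F)/n|^2$ by the Saint-Venant deficit, for a large subset $F\subseteq\W$ with barycenter $x_F$.

Our constants come from compactness, except as explained in Remark \ref{r:computable}. We do not treat singular minimizers, and this is the reason for the restriction $n\le4$ in Corollary \ref{c:main}(2).

Section \ref{s:setup} states two local theorems and derives the results above from them. Section \ref{s:key} contains the key estimate. Section \ref{s:family} constructs the domains $V$, and Section \ref{s:bounds} compares their energy with that of $\W$. Section \ref{s:res} treats resolvents, and Appendix \ref{s:sharp} shows that the range of exponents is exact.

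\section{Setup and definitions}\label{s:setup}

Functions in $H^1_0$ of a set are extended by zero, and integrals and norms are over $M$ unless indicated. We write $X\cdot Y$ for $g(X,Y)$ and $t_\pm=\max\{\pm t,0\}$. Put $2_*=(2^*)'$ and $\gamma=\frac12-\frac1{2^*}$. Bounded geometry gives the Sobolev inequality $\|y\|_{n/(n-1)}\le C\|y\|_{W^{1,1}}$ \cite[Theorem 3.2]{Heb}. Hence, for measurable $E$,
\begin{equation}\label{e:sob}
\|y\|_{L^2(E)}\le|E|^\gamma\|y\|_{2^*}\le C|E|^\gamma\|y\|_{H^1}.
\end{equation}
We use standard elliptic estimates \cite{GT} and Hadamard's formulas \cite{HP} freely.

\subsection{Graphs and defining functions}
Let $U$ be a smooth domain with outer normal $\nu$. For small $\xi\in C^4(\p U)$, let $U_\xi$ be the perturbation of $U$ bounded by $\{\exp_x(\xi(x)\nu(x)):x\in\p U\}$.

A \emph{defining function} for a regular domain $V$ is a function $\phi=b\rho_V$ with $b>0$ and $b+b^{-1}+|\n b|\le C$. Multiplication by $b$ or $b^{-1}$ preserves $H^1_0(\W)$ and is bounded on $H^1(\W)$, uniformly in $\W$. Therefore
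\begin{equation}\label{e:equiv}
\|\phi\|_{H^{1/2}(\p\W)}\approx\|\rho_V\|_{H^{1/2}(\p\W)}.
\end{equation}
Since $|\n\rho_V|=1$ a.e.\ on $\{|\rho_V|<1\}$, we also have
\begin{equation}\label{e:nondeg}
|\n\phi|^2+|\phi|\ge c\quad\text{a.e.\ on }M.
\end{equation}
For example, extend $\xi$ to be constant along normals and multiply by a fixed cutoff, obtaining $\tilde\xi$. Then $\rho_U+\tilde\xi$ is a defining function for $U_\xi$. So for $C^4$-small $\xi,\xi'$,
\begin{equation}\label{e:triangle}
D(\W,U_{\xi'})\le C\big(D(\W,U_\xi)+\|\xi-\xi'\|_{C^1}\big).
\end{equation}

\subsection{The local theorems}
For a regular domain $V$, set $\cQ_V=\kappa_1|\n u_V|^2+\kappa_2|\n w_V|^2$ on $\p V$. This is positive by Hopf's lemma. Call $V$ \emph{critical} if $\cQ_V$ is constant. Every element of $\Min$ is critical. The next theorem assumes no minimality or stability.

\begin{theorem}\label{t:replace}
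Let $U$ be a smooth critical domain. There are $\e,c,C>0$, functions $\psi_1,\dots,\psi_N\in C_c^\infty(M)$, and a smooth map $m\mapsto\xi_m\in C^4(\p U)$ defined near $0\in\R^N$, with $\xi_0=0$, such that the following hold. Write $V_m=U_{\xi_m}$ and $m(\W)=(\int_\W\psi_j-\int_U\psi_j)_{j=1}^N$, and let $\W$ be any bounded open set with $|\W|=|U|$.
\begin{enumerate}
\item $|V_m|=|U|$ and $m(V_m)=m$. If $(M,g)$ is real analytic, so is $m\mapsto\En(V_m)$.
\item If $|\W\triangle U|\le\e$ and $m=m(\W)$, then $\En(\W)-\En(V_m)\ge c\,D(\W,V_m)^2$.
\item If $|m|+D(\W,V_m)\le\e$ and $V_m$ is critical, then $\En(\W)-\En(V_m)\le C\,D(\W,V_m)^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:control}
Let $U$ be a smooth domain and $(p,q)$ admissible. There are $\e,C>0$ such that, if $V=U_\xi$ with $\|\xi\|_{C^4}\le\e$ and $\W$ is a bounded open set with $D=D(\W,V)\le\e$, then:
\begin{enumerate}
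\item $\|z\|_{2^*}+\|\n z\|_1\le CD$ for $z=u_\W-u_V$ and for $z=w_\W-w_V$, and $\int_{\W\triangle V}|\rho_V|\le CD^2$;
\item $\|R_\W-R_V\|_{L^p\to L^q}\le CD$.
\end{enumerate}
\end{theorem}

\subsection{From linear to nonlinear stability}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:replace} to a smooth $U\in\Min$. If $\W\in\cH$ is close to $U$ in measure and $m=m(\W)$, then $V_m\in\cH$ and
\begin{equation}\label{e:split}
\delta(\W)\ge\delta(V_m)+c\,D(\W,V_m)^2 .
\end{equation}
Let $Z=\{m:\delta(V_m)=0\}$. For small $m\in Z$ we have $V_m\in\Min$. Conversely, \eqref{e:split} shows that every $W\in\Min$ close to $U$ in measure equals $V_{m(W)}$. We claim that for small $m$,
\begin{equation}\label{e:loj}
\delta(V_m)\ge c\dist(m,Z)^\alpha .
\end{equation}
In case (1), the infimum in \eqref{e:linear} for $V=V_m$ may be restricted to $W$ with $|V_m\triangle W|\le|V_m\triangle U|$. For these, $|V_m\triangle W|\ge c|m-m(W)|\ge c\dist(m,Z)$, which gives \eqref{e:loj}. In case (2), \eqref{e:loj} is the \L ojasiewicz inequality \cite{Loj} for the analytic function $m\mapsto\delta(V_m)$, with some $\alpha=\alpha(U)\ge2$.

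Let $m'\in Z$ be nearest to $m$. On $\cH$ we have $D\le D_0:=\sqrt{2\omega}+2\omega$. So \eqref{e:split}, \eqref{e:loj} and \eqref{e:triangle} give $\delta(\W)\ge c\,D(\W,V_{m'})^\alpha$. This is \eqref{e:nonlinear} for $\W$ near $U$.

If (1) or (2) failed, there would be $\W_k\in\cH$ with
\[
\delta(\W_k)<k^{-1}\big(D(\W_k,W)/D_0\big)^{\alpha_k}\quad\text{for all }W\in\Min,
\]
where $\alpha_k=\alpha$ or $\alpha_k=k$ respectively. By (H) we may assume that $\W_k$ converges to a smooth $U\in\Min$. This contradicts the estimate near $U$.

If (3) failed, we would have $\min\{\delta(\W_k),1\}>kD(\W_k,W_k)^2$ with $W_k\in\Min$. By (H) we may assume $W_k\to U$. Then $W_k=V_{m_k}$ with $m_k\to0$, contradicting Theorem \ref{t:replace}(3).
\end{proof}

\begin{remark}
For $\W\in\cH$ and \emph{any} $W\in\Min$ near $U$, \eqref{e:split} and \eqref{e:triangle} give $D(\W,W)^2\le C(\delta(\W)+|\W\triangle W|^2)$. So $W$ may be chosen by any centering rule for which the symmetric difference is controlled.
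\end{remark}

\begin{proof}[Proof of Corollary \ref{c:main}]
In the situations of (1), the inequality $\delta(\W)\ge c\inf_B|\W\triangle B|^2$ holds by \cite{BDV} and \cite[Theorem 1.1]{AKN2}. It implies that $\Min$ consists of the balls, that (H) holds, and that \eqref{e:linear} holds with $\alpha=2$.

For (2) we must check (H). Lamboley and Sicbaldi \cite[Theorems 1.1, 1.2 and Section 3.1]{LS} proved that on a closed connected manifold, $\lambda_1$ attains its minimum among quasi-open sets of volume at most $\omega$. They also proved that every minimizer has volume $\omega$, and is open and smooth if $n\le4$. A minimizer is connected, since otherwise one of its components would be a minimizer of smaller volume. Given a minimizing sequence $\W_k$, pass to a subsequence with $u_{\W_k}\to u$ weakly in $H^1$, in $L^2$, and a.e. Then $U=\{u>0\}$ satisfies $|U\setminus\W_k|\to0$ and is such a minimizer. Since $|U|=\omega$, we get $|U\triangle\W_k|\to0$.
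\end{proof}

\begin{proof}[Proof of Theorem \ref{t:norms}]
Take $B$ from \eqref{e:nonlinear} with $\alpha=2$. If $\delta(\W)$ is small, apply Theorem \ref{t:control}. If $\delta(\W)$ is bounded below, use $\|u_\W\|_{H^1}^2=1+\lambda_1(\W)$ and $\|R_\W f\|_{H^1}\le C\|f\|_{2_*}$. The latter follows from \eqref{e:sob} and $\lambda_1(\W)\ge\lambda_1(B)$. The failure of \eqref{e:res} for other pairs is proved in Appendix \ref{s:sharp}.
\end{proof}

\section{The key estimate, eigenfunctions and torsion functions}\label{s:key}

From now on $U$ is a fixed smooth domain, $V=U_\xi$, and $\W$ is a bounded open set with
\[
\|\xi\|_{C^4}+|\W\triangle V|\le\e .
\]
We write $S=\W\triangle V$ and $D=D(\W,V)$. The constants, and the small number $\e$, depend only on $M$, $U$, $\kappa_1,\kappa_2$ and the exponents.

For small $\e$ we have
\begin{equation}\label{e:gap}
\|y\|_{H^1}\le C\|\n y\|_2\ \text{ on }H^1_0(\W),\qquad \lambda_2(\W)\ge\lambda_1(V)+c .
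\end{equation}
Indeed, fix a smooth domain $U'\supset\overline U$. A function $y\in H^1_0(\W)$ vanishes on half of $U'\setminus U$, so $\|y\|_{L^2(U')}\le C\|\n y\|_2$. The norm $\|y\|_{L^2(\W\setminus U)}$ is absorbed using \eqref{e:sob}. Next, if $|\W_k\setminus U|\to0$, then by \eqref{e:sob} any $H^1$-bounded sequence $y_k\in H^1_0(\W_k)$ subconverges in $L^2(M)$ to an element of $H^1_0(U)$. Hence $\liminf\lambda_2(\W_k)\ge\lambda_2(U)>\lambda_1(U)$, which gives the second inequality.

\subsection{The key estimate}
In this subsection $\phi$ is a defining function for $V$ with $\|\phi\|_{C^{1,1}}\le C$.

\begin{proposition}\label{p:key}
Let $0\le v\in H^1_0(\W)$, and put $z=v-\phi_+$ and $e=\|v-\phi\|_{H^1(\W)}$. Then:
\begin{enumerate}
\item $\|z\|_{2^*}+\|\n z\|_1+|S|\le Ce$. In particular, $D\le Ce$.
\item $\int_S(|z|+|\phi|)\le Ce^2$.
\item $\int_S|y|\le Ce\|y\|_{H^1}$ for all $y\in H^1_0(\W)$.
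\end{enumerate}
\end{proposition}

\begin{proof}
Let $G=1_\W\n(v-\phi)$. Let $\sigma=1$ on $\{z\ge0\}$ and $\sigma=-1$ elsewhere. Since $z\ge0$ on $\W\setminus V$ and $z<0$ on $V\setminus\W$, we have a.e.
\begin{equation}\label{e:gradz}
\n z=G+(1_\W-1_V)\n\phi,\qquad \n|z|=\sigma G+1_S\n\phi .
\end{equation}
Set $F=|G|+|z|+1_S|\phi|$. This equals $|G|+|v-\phi|$ on $\W$, equals $2|z|$ on $V\setminus\W$, and vanishes elsewhere. Thus
\begin{equation}\label{e:F}
\|F\|_2\le Ce+2|S|^\gamma\|z\|_{2^*}.
\end{equation}
Let $k\geq1$ satisfy $2(k-1)\le2^*$, so that $|z|^k\in W^{1,1}$. Multiply the second identity in \eqref{e:gradz} by $|z|^{k-1}\n\phi$, where $|z|^0=1$, and integrate by parts:
\begin{equation}\label{e:ibp}
\int_S|z|^{k-1}|\n\phi|^2=-\frac1k\int|z|^k\Delta\phi-\int\sigma|z|^{k-1}G\cdot\n\phi .
\end{equation}
By \eqref{e:nondeg} and \eqref{e:gradz}, it follows that
\begin{equation}\label{e:master}
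\int_S|z|^{k-1}+\big\||z|^k\big\|_{W^{1,1}}\le C\int|z|^{k-1}F .
\end{equation}
Take $k=\frac{n-1}n2^*$. The Sobolev inequality gives $\|z\|_{2^*}^k\le C\|z\|_{2^*}^{k-1}\|F\|_2$. Since $|S|$ is small, \eqref{e:F} now yields $\|z\|_{2^*}+\|F\|_2\le Ce$. Taking $k=1$ and recalling \eqref{e:equiv} completes (1). Taking $k=2$ gives $\int_S|z|\le Ce^2$.

The function $Y=\frac12\big((v-\phi)^2-\phi_-^2\big)$ satisfies
\[
0\le Y\le F^2,\qquad \n Y=(v-\phi)G+1_S|\phi|\n\phi .
\]
Integrating against $\n\phi$ gives $\int_S|\phi||\n\phi|^2\le Ce^2$. Also $\int_S\phi^2\le\|F\|_2^2$, so \eqref{e:nondeg} completes (2).

Finally, integrate the second identity in \eqref{e:gradz} against $|y|\n\phi$ and use \eqref{e:nondeg}. This gives $\int_S|y|\le C\int F(|y|+|\n y|)$, which proves (3).
\end{proof}

The restriction to nonnegative $v$ costs nothing.

\begin{lemma}\label{l:positive}
There is $0\le v\in H^1_0(\W)$ with $\|v-\phi\|_{H^1(\W)}\le CD$.
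\end{lemma}

\begin{proof}
We may assume that $D$ is small, as otherwise $v=0$ works. By \eqref{e:equiv} there is $v\in H^1_0(\W)$, of any sign, with $e=\|v-\phi\|_{H^1(\W)}\le CD$. Let $E=\{v<0\}$. By Chebyshev's inequality, $|E|\le|S|+|\{0<\phi\le\sqrt e\}|+e$, which is small. We have
\[
\int_E|\n\phi|^2=\int v_-\Delta\phi-\int_E\n(v-\phi)\cdot\n\phi,\qquad \int_E|\phi|\le\int v_-+\int_E|v-\phi| .
\]
By \eqref{e:nondeg}, $|E|\le C\int v_-+C|E|^{1/2}e$. By \eqref{e:sob},
\[
\int v_-\le C|E|^{\frac12+\gamma}\|v_-\|_{H^1}\le C|E|^{\frac12+\gamma}\big(e+|E|^{1/2}\big).
\]
Absorbing the last term gives $|E|\le Ce^2$. Hence $\|v_+-\phi\|_{H^1(\W)}\le e+C|E|^{1/2}\le Ce$.
\end{proof}

\subsection{Eigenfunctions and torsion functions}
Extend $|\n u_V|$ and $|\n w_V|$ from $\p V$ to functions $a_1,a_2\ge c$ on $M$ with $\|a_i\|_{C^2}\le C$. Let $K$ be a large constant, subject to one further condition in Lemma \ref{l:expand}. In $V$ set $\phi_1=u_V$ and $\phi_2=w_V$. Outside $V$ set
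\begin{equation}\label{e:ext}
\phi_i(x)=-a_i(x)\int_0^{\dist(x,V)}(1-Kt)_+\,dt .
\end{equation}
The gradients match across $\p V$. So each $\phi_i$ is a defining function for $V$ with $\|\phi_i\|_{C^{1,1}}\le C$. Let $(\ell_1,f_1)=(\lambda_1(V),0)$ and $(\ell_2,f_2)=(0,1)$. Then
\[
r_i=\Delta\phi_i+\ell_i(\phi_i)_++f_i
\]
is bounded and vanishes in $V$. With $v_1=u_\W$ and $v_2=w_\W$, put
\[
z_i=v_i-(\phi_i)_+,\qquad G_i=1_\W\n(v_i-\phi_i),\qquad e_i=\|v_i-\phi_i\|_{H^1(\W)} .
\]

\begin{lemma}\label{l:state}
We have $D\le Ce_i$ for $i=1,2$. If $D\le\e$, then also $e_i\le CD$.
\end{lemma}

\begin{proof}
The first claim is part of Proposition \ref{p:key}. For the second, take $v$ from Lemma \ref{l:positive} with $\phi=\phi_i$, and let $z,G$ be the associated functions. By Proposition \ref{p:key}(1) and (3), every $y\in H^1_0(\W)$ satisfies
\[
\int\n v\cdot\n y-\ell_ivy-f_iy=\int G\cdot\n y-\ell_izy-r_iy\le CD\|y\|_{H^1}.
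\]
For $i=2$ take $y=v-w_\W$. The left side is $\|\n y\|_2^2$, so $\|v-w_\W\|_{H^1}\le CD$.

For $i=1$ take $y=v-\beta u_\W$, where $\beta=\int vu_\W\ge0$. By \eqref{e:gap} the left side is at least $c\|y\|_{H^1}^2$, so $\|y\|_{H^1}\le CD$. Since $\|v-u_V\|_2\le CD$, we get $|\beta-1|\le CD$. As $u_\W=(v-y)/\beta$ and $\|v\|_{H^1}\le C$, it follows that $\|v-u_\W\|_{H^1}\le CD$.
\end{proof}

Lemma \ref{l:state} and Proposition \ref{p:key} prove Theorem \ref{t:control}(1).

\section{The comparison domains}\label{s:family}

In this section and the next, $U$ is critical, with $\cQ_U=\Lambda$. Let $\psi_0=1,\psi_1,\psi_2,\dots$ be an orthogonal basis of eigenfunctions of the Laplacian of $\p U$, ordered by eigenvalue. Extend $\psi_0$ by $1$. For $j\ge1$, extend $\psi_j$ to a function in $C_c^\infty(M)$ which is constant along normals near $\p U$.

\begin{lemma}\label{l:family}
For every large $N$ there is a smooth map $m\mapsto(\xi_m,\mu_m)\in C^{4,1/2}(\p U)\times\R^{N+1}$, defined near $0\in\R^N$ and vanishing at $0$, such that Theorem \ref{t:replace}(1) holds and
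\[
\cQ_{V_m}=\Theta_m:=\Lambda+\sum_{j=0}^N\mu_{m,j}\psi_j\quad\text{on }\p V_m .
\]
\end{lemma}

\begin{proof}
Use the coordinates $(x,t)\mapsto\exp_x(t\nu)$ near $\p U$. Map $U$ onto $U_\xi$ by $(x,t)\mapsto(x,t+\chi(t)\xi(x))$, where $\chi$ is a cutoff equal to $1$ near $0$. The pulled-back metric lies in $C^{3,1/2}(\overline U)$ and depends smoothly on $\xi\in C^{4,1/2}$. If $g$ is analytic, the dependence is analytic. Indeed, the exponential map is then analytic, so the coefficients of $g$ in these coordinates, and their $x$-derivatives, extend holomorphically in $t$ to a fixed disc.

By Schauder estimates, the simplicity of $\lambda_1(U)$ and the implicit function theorem, the pullbacks of $u_{U_\xi}$ and $w_{U_\xi}$ in $C^{4,1/2}(\overline U)$ depend on $\xi$ in the same way. So do $\En(U_\xi)$, the pullback $\cQ(\xi)\in C^{3,1/2}(\p U)$ of $\cQ_{U_\xi}$, and the map
\[
\mathcal G(\xi,\mu)=\Big(\cQ(\xi)-\Lambda-\sum_{j=0}^N\mu_j\psi_j,\ \Big(\int_{U_\xi}\psi_j-\int_U\psi_j\Big)_{j=0}^N\Big).
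\]
It suffices to show that $d\mathcal G(0,0)$ is invertible, for then we set $(\xi_m,\mu_m)=\mathcal G^{-1}(0,(0,m))$.

Let $a_1,a_2$ be smooth extensions of $|\n u_U|,|\n w_U|$ from $\p U$. The shape derivatives $\dot v_1,\dot v_2$ of $u_U,w_U$ in the direction $\xi$ satisfy $\dot v_i=a_i\xi$ on $\p U$, and in $U$
\[
-\Delta\dot v_1=\lambda_1(U)\dot v_1-u_U\int_{\p U}a_1^2\xi,\qquad\int_Uu_U\dot v_1=0,\qquad\Delta\dot v_2=0 .
\]
The operator $L=d\cQ(0)$ is $L\xi=-2\sum_i\kappa_ia_i\p_\nu\dot v_i+b_0\xi$, with $b_0$ smooth.

Let $\hat\xi$ be the harmonic extension of $\xi$ to $U$, and let $\mathcal N\xi=\p_\nu\hat\xi$. The function $\dot v_i-a_i\hat\xi$ vanishes on $\p U$, and the data in its equation involve at most one derivative of $\hat\xi$. By elliptic estimates,
\[
L=-2\Lambda\mathcal N+L_0,\qquad L_0\text{ bounded on }H^{1/2}(\p U)\text{ and on }C^{4,1/2}(\p U).
\]
Since $\mathcal N+1:C^{4,1/2}\to C^{3,1/2}$ is an isomorphism, $d\mathcal G(0,0)$ is Fredholm of index zero.

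Suppose $(\xi,\mu)$ is in its kernel. Then $\xi$ is orthogonal to $\psi_0,\dots,\psi_N$, while $L\xi$ lies in their span. So $\int_{\p U}\xi L\xi=0$, and
\[
c\|\xi\|_{H^{1/2}}^2\le\int_{\p U}\xi\mathcal N\xi+\xi^2\le C\|\xi\|_{H^{1/2}}\|\xi\|_{L^2},
\]
with constants independent of $N$. For large $N$ the orthogonality forces $\xi=0$, and then $\mu=0$.
\end{proof}

\section{The upper and lower bounds}\label{s:bounds}

Sums over $i$ in this section run over the indices with $\kappa_i>0$, and $e^2=\sum e_i^2$. The constants in the next lemma do not involve $N$.

\begin{lemma}\label{l:expand}
Suppose $\|\Theta-\Lambda\|_{C^1(M)}\le\Lambda/2$, $\Theta=\cQ_V$ on $\p V$, and $\int_\W\Theta=\int_V\Theta$. If $K$ is fixed large enough, then $\Psi=\Theta-\sum\kappa_i|\n\phi_i|^2$ is comparable to $|\rho_V|$ outside $V$, and
\begin{gather}
\En(\W)-\En(V)=\sum\kappa_i\big(\|G_i\|_2^2-\ell_i\|z_i\|_2^2\big)+\int_{\W\setminus V}\Psi+O\Big(\sum\int_S|z_i|\Big),\label{e:expand}\\
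e^2\le C\sum\big(\|G_i\|_2^2+\|z_i\|_2^2\big)+C\int_{\W\setminus V}\Psi.\label{e:ebound}
\end{gather}
\end{lemma}

\begin{proof}
Let $t=\dist(\cdot,V)$. Where $0<t\le1/K$, \eqref{e:ext} gives $|\n\phi_i|\le a_i(1-Kt)+Ct$, and so $\Psi\ge(cK-C)t$. Where $t\ge1/K$, we have $|\n\phi_i|\le C/K$, and so $\Psi\ge\Lambda/2-C/K^2$. These constants do not depend on $K$, so a large $K$ gives $\Psi\ge c|\rho_V|$ outside $V$. Also $|\Psi|\le C|\rho_V|$ on $M$, since $\Psi$ is bounded, Lipschitz, and zero on $\p V$. Now \eqref{e:ebound} follows from $v_i-\phi_i=z_i+(\phi_i)_-$.

Let $J_i(v)=\int|\n v|^2-\ell_iv^2-2f_iv$. Then $\En(\W)-\En(V)=\sum\kappa_i\big(J_i(v_i)-J_i((\phi_i)_+)\big)$. Dropping the index and integrating by parts,
\[
\int|\n v|^2=\|G\|_2^2-2\int v\Delta\phi-\int_\W|\n\phi|^2,\qquad \int|\n\phi_+|^2=-2\int\phi_+\Delta\phi-\int_V|\n\phi|^2 .
\]
Since $v^2-\phi_+^2=z^2+2z\phi_+$, we obtain
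\begin{equation}\label{e:identity}
J(v)-J(\phi_+)=\|G\|_2^2-\ell\|z\|_2^2-2\int_{\W\setminus V}rz-\int(1_\W-1_V)|\n\phi|^2 .
\end{equation}
Sum with the weights $\kappa_i$ and add $\int(1_\W-1_V)\Theta=0$. On $V\setminus\W$ we have $|\Psi|\le C\phi_i=C|z_i|$, and \eqref{e:expand} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:replace}]
Part (1) holds for every large $N$ by Lemma \ref{l:family}. For (3), apply Lemma \ref{l:expand} with the constant $\Theta=\cQ_{V_m}$. By Proposition \ref{p:key} the right side of \eqref{e:expand} is at most $Ce^2$, and $e\le CD$ by Lemma \ref{l:state}.

Suppose that for every large $N$, (2) fails for all $\e$ and $c$. Then there are sets $\W=\W_N$ of volume $|U|$ such that, with $m=m(\W)$ and $V=V_m$,
\[
|\W\triangle U|+\|\xi_m\|_{C^4}+\|\Theta_m-\Lambda\|_{C^1}\le\frac1N,\qquad \En(\W)-\En(V)<\frac{D^2}N\le\frac{Ce^2}N .
\]
We have $\int_\W\psi_j=\int_V\psi_j$ for $0\le j\le N$, so Lemma \ref{l:expand} applies with $\Theta=\Theta_m$. Note that $e>0$, since otherwise \eqref{e:expand} and Proposition \ref{p:key} would give $\En(\W)=\En(V)$. We let $N\to\infty$ along subsequences.

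\emph{Step 1: Compactness.} By Proposition \ref{p:key}, $z_i/e$ is bounded in $W^{1,1}\cap L^{2^*}$. It vanishes outside $\W\cup V$. Hence $z_i/e\to Z_i$ in $L^2(M)$, with $Z_i=0$ outside $U$. We may assume that $G_i/e\rightharpoonup\Gamma_i$ in $L^2$, that $\n\phi_i\to X_i$ locally uniformly, and that $\Delta\phi_i\to\dvg X_i$ weakly-$*$ in $L^\infty$.

\emph{Step 2: The limits lie in $H^1_0(U)$.} The functions $\eta_N=(1_\W-1_V)/e$ are bounded in $L^1$. Since $\int_S|\phi_i|\le C\min\{e^2,|S|\}$, we have
\[
\int|\eta_N||\rho_V|\le C|S|^{1/2}\to0 .
\]
So $\eta_N$ converges, against bounded continuous functions, to a measure $\eta$ on $\p U$. This measure annihilates every $\psi_j$. The $\psi_j$ span a dense subspace of $C(\p U)$, so $\eta=0$. Passing to the limit in the first identity of \eqref{e:gradz} gives $\n Z_i=\Gamma_i$ on all of $M$. Therefore $Z_i\in H^1_0(U)$.

\emph{Step 3: The error term.} By \eqref{e:ibp} with $k=2$,
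\[
\frac1{e^2}\int_S|z_i||\n\phi_i|^2\longrightarrow-\frac12\int Z_i^2\dvg X_i-\int Z_i\n Z_i\cdot X_i=0 .
\]
Also $\int_S|z_i||\phi_i|\le|S|^\gamma\|z_i\|_{2^*}\|\phi_i\|_{L^2(S)}=o(e^2)$. By \eqref{e:nondeg}, $\int_S|z_i|=o(e^2)$. So \eqref{e:expand} gives
\begin{equation}\label{e:limit}
\sum\kappa_i\|G_i\|_2^2+\int_{\W\setminus V}\Psi\le\sum\kappa_i\ell_i\|z_i\|_2^2+o(e^2).
\end{equation}

\emph{Step 4: Conclusion.} Divide \eqref{e:limit} by $e^2$ and use lower semicontinuity. By Step 2 and the definition of $\lambda_1(U)$, we find that $Z_2=0$ if $\kappa_2>0$, and that $Z_1$ is a multiple of $u_U$ if $\kappa_1>0$. Since $u_\W,u_V$ are nonnegative and normalized,
\[
\Big|\int z_1u_V\Big|=\frac12\|z_1\|_2^2\le\frac1{\sqrt2}\|z_1\|_2 .
\]
Hence $|\int Z_1u_U|\le\|Z_1\|_2/\sqrt2$, and $Z_1=0$ as well. The right side of \eqref{e:limit} is therefore $o(e^2)$. Then \eqref{e:ebound} gives $e^2=o(e^2)$, a contradiction.
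\end{proof}

\begin{remark}\label{r:computable}
In $\R^n$, the lower bound in Corollary \ref{c:main}(1) has a computable constant. Take $\En=\tor$, $V=B$, $|\W|=|B|$ and $z=w_\W-w_B$. Lemma \ref{l:expand} and \eqref{e:master} with $k=2$ give $e^2\le C(\delta+\|z\|_2^2)$. Interpolating with $\|z\|_{2^*}\le Ce$ gives $e^2\le C(\delta+\|z\|_1^2)$. Now $\int z\le0$ by the Saint-Venant inequality, and $z$ is subharmonic in $B$. So
\[
\|z\|_1\le2\int z_+\le C\int_{\p B}w_\W+2\int_{\W\setminus B}z\le C\int_{\W\setminus B}\big(|\n w_\W|+z\big)\le C|S|+C|S|^{1/2}e .
\]
Thus $D^2\le C(\delta+|S|^2)$ for small $|S|$, with no compactness argument. By \cite{GMR}, $|S|^2\le C\delta$ for some ball, with $C$ computable. The Kohler-Jobin inequality, used as in \cite[Section 1]{GMR}, transfers the bound to $\lambda_1$.
\end{remark}

\section{Resolvent estimates}\label{s:res}

We now prove Theorem \ref{t:control}(2). Only $\W\cup V$ is involved, and it has bounded measure. So decreasing $p$ or $q'$ strengthens the claim, and we may assume $1<p,q<\infty$. Choosing $2^*$ large if $n=2$, admissibility gives
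\begin{equation}\label{e:adm2}
p,q'\ge2_*,\qquad\frac1p+\frac1{q'}\le\frac1{2_*}+\gamma .
\end{equation}
Here $\gamma=1/n$ if $n\ge3$, and $\gamma<1/n$ if $n=2$. We write $\phi=\phi_2$.

\subsection{Reduction to the torsion function}

\begin{lemma}\label{l:dyadic}
Let $T$ be a bounded symmetric operator on $L^2(V)$ such that $Tf\ge0$ whenever $f\in L^\infty(V)$ and $R_Vf\ge0$. Then $\|T\|_{L^p\to L^q}\le C\|T1\|_{2^*}$.
\end{lemma}

\begin{proof}
Since $T$ preserves positivity, it suffices to bound $\int hTf$ for bounded $f,h\ge0$ on $V$ with $\|f\|_p=\|h\|_{q'}=1$. Put $a=R_Vf/w_V$ and $b=R_Vh/w_V$. Both are positive in $V$.

If $p>n$, then $|\n R_Vf|\le C$. So $a\le C$ and $Tf\le C\,T1$, which suffices because $q\le2^*$. The case $q'>n$ is symmetric.

Otherwise, since at most one equality holds in \eqref{e:adm}, we may decrease $p$ and $q'$ so that both are less than $n$ and $\frac1p+\frac1{q'}=\frac1{2_*}+\frac1n$. Define $\frac1s=\frac1p-\frac1n$, $\frac1t=\frac1{q'}-\frac1n$ and $\tau=s/t$. By the Hardy, Sobolev and Calder\'on-Zygmund inequalities, $\|a\|_s\le C\|\n R_Vf\|_s\le C$. Likewise $\|b\|_t\le C$. Since $\frac1p+\frac1t=\frac1{q'}+\frac1s=\frac1{2_*}$, H\"older's inequality gives
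\begin{equation}\label{e:holder}
\|a^\tau f\|_{2_*}+\|b^{1/\tau}h\|_{2_*}\le C .
\end{equation}

For $j,k\in\mathbb Z$, let $f_j=f1_{\{2^{j-1}<a\le2^j\}}$ and $h_k=h1_{\{2^{k-1}<b\le2^k\}}$. The function $y=(R_Vf_j-2^jw_V)_+$ vanishes where $f_j\ne0$, because $R_Vf_j\le R_Vf$. Hence $\int|\n y|^2=\int(f_j-2^j)y\le0$, and $y=0$. This says that $R_V(2^j-f_j)\ge0$, so $Tf_j\le2^j\,T1$. Similarly $Th_k\le2^k\,T1$.

Use the first bound when $j\tau\le k$, and the second when $j\tau>k$. Summing the geometric series,
\[
\int hTf\le\sum_k\sum_{j\le k/\tau}2^j\int h_k\,T1+\sum_j\sum_{k<j\tau}2^k\int f_j\,T1\le C\int\big(b^{1/\tau}h+a^\tau f\big)\,T1 .
\]
Now apply \eqref{e:holder}.
\end{proof}

\subsection{The exterior part}
In the next two lemmas, $\W\supseteq V$, $D\le\e$, and $O=\W\setminus\overline V$.

\begin{lemma}\label{l:outer}
$\|R_O\|_{L^p\to L^q}\le CD$.
\end{lemma}

\begin{proof}
Let $z=z_2\ge0$ and $G=G_2$. Since $V\subseteq\W$, Lemma \ref{l:state} gives $\|z\|_{H^1(V)}\le CD$. Extend $z|_V$ to $H\ge0$ with $\|H\|_{H^1(M)}\le CD$, and let
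\[
\zeta=\Big(z-\big(H-\tfrac12\phi_-\big)_+\Big)_+,\qquad E=\{\zeta>0\}.
\]
Then $\zeta=0$ in $V$ and $\zeta\le z$, so $E\subseteq O$ up to a null set. On $E$ we have
\[
\n\zeta\cdot\n\phi\ge\tfrac12|\n\phi|^2-C(|G|+|\n H|).
\]
Integrating by parts and using \eqref{e:nondeg},
\[
|E|\le C\int_E\big(z+|\phi|+|G|+|\n H|\big)\le CD|E|^{1/2}.
\]
So $|E|\le CD^2$. On $O\setminus E$ we have $z=w_\W>0$, and hence $|\phi|\le2H$.

Let $y\in H^1_0(O)$ and $\frac1t=\frac12+\frac1{2^*}=1-\gamma$. Hardy's inequality outside $V$ gives $\|y/\phi\|_2\le C\|y\|_{H^1}$. Therefore
\[
\|y\|_t\le|E|^{1/2}\|y\|_{2^*}+2\|H\|_{2^*}\|y/\phi\|_2\le CD\|y\|_{H^1}.
\]
Taking $y=R_Of$, we get $\|y\|_{H^1}^2\le C\int fy\le CD\|f\|_{1/\gamma}\|y\|_{H^1}$. This proves the lemma for $(\frac1p,\frac1{q'})=(\gamma,\frac1{2_*})$, and by duality for $(\frac1{2_*},\gamma)$. Riesz-Thorin interpolation and H\"older's inequality give the whole range \eqref{e:adm2}.
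\end{proof}

\begin{lemma}\label{l:reflect}
Let $1<s<\infty$, and let $0\le y\in H^1_0(\W)$ be bounded and harmonic in $V\cup O$. Then $\|y\|_{L^s(O)}\le C\|y\|_{L^s(V)}$.
\end{lemma}

\begin{proof}
The function $y$ is subharmonic in $M\setminus\overline V$. Fix a small $t_0>0$, and let $A=\{0<\dist(\cdot,V)<t_0\}$. Let $\bar y$ be the supremum of $y$ on $\{\dist(\cdot,V)\ge t_0/2\}$. The local maximum principle gives
\[
\bar y\le C\|y\|_{L^1(O)}\le C|O|^{1/s'}\|y\|_{L^s(O)} .
\]
Take $0\le f\in C_c^\infty(A)$ with $\|f\|_{s'}=1$, and let $\zeta=R_Af\geq0$. Then $\|\zeta\|_{W^{2,s'}(A)}\le C$. By subharmonicity,
\[
\int_Afy\le\int_{\p A}y|\n\zeta|\le C\bar y+\int_{\p V}y|\n\zeta| .
\]
Reflect $\zeta$ across $\p V$ along normals and cut it off. This gives $\tilde\zeta\ge0$ on $V$ with $\|\tilde\zeta\|_{W^{2,s'}(V)}\le C$, and with $\tilde\zeta=0$ and $|\n\tilde\zeta|=|\n\zeta|$ on $\p V$. Since $y$ is harmonic in $V$,
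\[
\int_{\p V}y|\n\zeta|=-\int_Vy\Delta\tilde\zeta\le C\|y\|_{L^s(V)} .
\]
By duality, $\|y\|_{L^s(O)}\le C\bar y+C\|y\|_{L^s(V)}$. The term $C\bar y$ is absorbed because $|O|\le\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:control}(2)]
The competitors $\min\{w_\W,w_V\}$ and $\max\{w_\W,w_V\}$, together with Lemma \ref{l:state} and \eqref{e:equiv}, show that
\[
D(\W\cap V,V)+D(\W\cup V,V)\le CD(\W,V).
\]
By the maximum principle,
\[
|(R_\W-R_V)f|\le(R_V-R_{\W\cap V})|f|+(R_{\W\cup V}-R_V)|f| .
\]
So we may assume that $\W\subseteq V$ or $\W\supseteq V$. In both cases $\|w_\W-w_V\|_{2^*}\le CD$ by part (1).

If $\W\subseteq V$, let $T=R_V-R_\W$. The function $Tf$ is harmonic in $\W$, and $Tf-R_Vf\in H^1_0(\W)$. So $R_Vf\ge0$ implies $Tf\ge0$. Lemma \ref{l:dyadic} applies, with $T1=w_V-w_\W$.

If $\W\supseteq V$, let $T=R_\W-R_V-R_O=R_\W-R_{V\cup O}$. By Lemma \ref{l:outer} it is enough to bound $T$. This operator is symmetric and preserves positivity, and $Tf$ is harmonic in $V\cup O$. Applying Lemma \ref{l:reflect} twice,
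\[
\|T\|_{L^p\to L^q}\le C\|1_VT\|_{L^p\to L^q}=C\|T1_V\|_{L^{q'}\to L^{p'}}\le C\|1_VT1_V\|_{L^{q'}\to L^{p'}}=C\|1_VT1_V\|_{L^p\to L^q},
\]
where $1_V$ acts by multiplication. Suppose $f$ is bounded, vanishes outside $V$, and $R_Vf\ge0$. Then $\p_\nu R_Vf\le0$ on $\p V$, so $-\Delta R_Vf\le f$ on $M$. Hence $Tf=R_\W f-R_Vf\ge0$. Lemma \ref{l:dyadic} therefore applies to $1_VT1_V$, which maps $1$ to a function between $0$ and $w_\W-w_V$.
\end{proof}

\appendix

\section{Sharpness of the exponents}\label{s:sharp}

Suppose that \eqref{e:res} holds in $\R^n$ for a pair $(p,q)$, with either deficit. We show that $(p,q)$ is admissible. By scaling, let $B$ be the unit ball, and write $Pf=-\p_\nu R_Bf$.

Given $\xi\in C^\infty(\p B)$ with mean $\bar\xi$, take normal graphs $\W_t$ of $t(\xi-\bar\xi)+O(t^2)$ over $\p B$ with $|\W_t|=|B|$. By Corollary \ref{c:main}, for small $t>0$,
\[
\delta(\W_t)^{1/2}\le CD(\W_t,B)\le Ct\|\xi\|_{H^{1/2}} .
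\]
Let $B+x_t$ be the ball in \eqref{e:res}. Comparing with Theorem \ref{t:control}(1), we get $\|w_{B+x_t}-w_B\|_1\le Ct\|\xi\|_{H^{1/2}}$. So $|x_t|\le Ct\|\xi\|_{H^{1/2}}$.

For bounded $f,h\ge0$ with compact support in $B$, Hadamard's formula gives
\[
\int h\,(R_{\W_t}-R_{B+x_t})f=\int_{\p B}\big(t\xi-t\bar\xi-x_t\cdot\nu\big)Pf\,Ph+o(t).
\]
Dividing by $t$ and letting $t\to0$,
\begin{equation}\label{e:necessary}
\int_{\p B}\xi\,Pf\,Ph\le C\|\xi\|_{H^{1/2}}\Big(\|f\|_p\|h\|_{q'}+\int_{\p B}Pf\,Ph\Big).
\end{equation}
This condition is invariant under $(p,q)\mapsto(q',p')$.

Fix $x_0\in\p B$. For $0<s\le\frac12$, let $h_s$ be the indicator function of $B_{s/4}((1-s)x_0)$. The Poisson kernel gives $Ph_s(x)\approx s^{n+1}(s+|x-x_0|)^{-n}$. Take $\xi\ge0$ equal to $1$ on $\p B\cap B_s(x_0)$, with $\|\xi\|_{H^{1/2}}\le C\theta(s)$. Here $\theta(s)=s^{(n-2)/2}$ for $n\ge3$, and $\theta(s)=|\log s|^{-1/2}$ for $n=2$. The trace of a standard or logarithmic cutoff will do.

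Suppose $Pf\le CA$ on $\p B$ and $Pf\ge cA$ on $\p B\cap B_s(x_0)$. Insert $h=h_s$ in \eqref{e:necessary}. For small $s$ the last term is absorbed, and we obtain
\[
A\,s^{n/q}\le C\theta(s)\|f\|_p .
\]
We make three choices of $f$ and let $s\to0$.
\begin{enumerate}
\item Take $f=h_{1/2}$ and $A=1$. This gives the second inequality in \eqref{e:adm}, strictly if $n=2$. The first follows by symmetry.
\item Take $f=h_s$ and $A=s$. This gives the third inequality, strictly if $n=2$.
\item Let $n\ge3$ and $(p,q)=(n,2^*)$. Take $s=2^{-J}$, $f=\sum_{j=1}^J2^jh_{2^{-j}}$ and $A=J$. This gives $J\le CJ^{1/n}$, which is false for large $J$. By symmetry, $(2_*,\frac n{n-1})$ is excluded too.
\end{enumerate}
The two pairs in (3) are the only ones satisfying \eqref{e:adm} with two equalities. Hence $(p,q)$ is admissible, and the proof of Theorem \ref{t:norms} is complete.

\end{document}
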